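\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\p}{\mathfrak p}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cp}[1]{\langle #1\rangle}
\newcommand{\fr}{\,|\,}
\newcommand{\ch}{\mathrm{ch}}

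\begin{document}

\title{Duflo--Serganova functors of arbitrary rank for the periplectic Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be an odd element of the periplectic Lie superalgebra $\p(n)$ whose square is semisimple (for instance, zero), and let $L$ be a simple finite-dimensional integrable $\p(n)$-module. We determine the module $DS_x(L)$ up to isomorphism.

Its composition multiplicities are given by a hook formula times a power of $2$. Its indecomposable summands are explicit multiplicity-free quotients of projective modules. This extends the theorem of Entova-Aizenbud and Serganova, which gives the composition factors for $x$ of rank $1$.

In particular, we obtain the associated variety of every simple module, and criteria for $DS_x(L)$ to be semisimple or pure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
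The periplectic Lie superalgebra $\p(n)$ is the stabilizer in $\gl(n|n)$ of a non-degenerate odd symmetric form. Its even part is $\gl_n$, and its odd elements are the matrices
$$x=\begin{pmatrix}0&B\\ C&0\end{pmatrix},\qquad B^t=B,\quad C^t=-C.$$
Let $\F_n$ be the category of finite-dimensional $\p(n)$-modules integrable over $GL(n)$.

An odd element $x$ is called \emph{homogeneous} if $x^2$ is semisimple. For such $x$ and $M\in\F_n$, let $DS_x(M)$ be the homology of $x$ on the kernel of $x^2$ in $M$. This defines a symmetric monoidal functor $DS_x:\F_n\to\F_{n-k}$, the \emph{Duflo--Serganova functor}; see \cite{DS,GHSS} for $x^2=0$ and \cite{GS,ESS} for homogeneous $x$. The number $k$ is the \emph{rank} of $x$. We will need a second invariant,
$$s=\tfrac12\rk C,\qquad 0\le 2s\le k.$$

For basic classical Lie superalgebras, $DS_x(L)$ is known for all simple finite-dimensional $L$. It is semisimple, it is \emph{pure} (no composition factor occurs in both parities), and it is computed by iterating the functor of rank $1$; see \cite{HW,GH} and the survey \cite[Section 12]{GHSS}.

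For $\p(n)$, Entova-Aizenbud and Serganova \cite{ES} found the composition factors of $DS_x(L)$ for $x$ of rank $1$, observed that this module need not be semisimple, and computed $\sdim L$. In higher rank we know only of special cases: a stable range of weights in rank $2$ \cite{ESD}, and examples for $\p(2)$ due to Gorelik \cite{G}. These examples show that iterating the functor of rank $1$ gives the wrong answer. In this paper we compute $DS_x(L)$, as a module, for all homogeneous $x$ and all simple $L$.

\subsection{}\label{ssec:intro1}
We use the conventions of \cite{ES}. Up to the parity switch $\Pi$, the simple objects of $\F_n$ are the modules $L_n(\lam)$ with an even highest weight vector of weight $\lam\in\Lambda_n=\{\lam\in\Z^n:\lam_1\le\dots\le\lam_n\}$.

We identify $\lam$ with its \emph{cap diagram}. To draw it, put a ball at each position $\lam_i+i-1$ of the integer line. Then, going from left to right, join each ball by a cap to the nearest unused empty position on its left. A cap is \emph{maximal} if it lies under no other cap. The \emph{successors} of a cap are the caps lying directly under it. The \emph{size} $\#c$ of a cap $c$ is the number of caps under $c$, counting $c$ itself, and $c$ is \emph{even} or \emph{odd} according to its size.

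\begin{definition}\label{def:adm}
A diagram $\kappa$ is \emph{admissible} if no cap has two odd successors, and the right ends of the odd maximal caps, read from left to right, alternate in parity. For such $\kappa$, let $d(\kappa)$ be the number of even caps and $o(\kappa)$ the number of odd maximal caps, and put
$$h(\kappa)=\frac{d(\kappa)!}{\prod_{c\text{ even}}(\#c/2)},\qquad m(\kappa)=2^{\lfloor o(\kappa)/2\rfloor}\,h(\kappa).$$
If $\kappa$ is not admissible, put $m(\kappa)=0$.
\end{definition}

Write $\mu\subset\lam$ if every cap of $\mu$ is a cap of $\lam$. The other caps of $\lam$ are then called \emph{removed}. Let $\lam/\mu$ be the diagram, defined up to translation, obtained from $\lam$ by deleting the ends of all caps of $\mu$ and closing the gaps. Let $z(\lam,\mu)$ be the number of pairs consisting of a removed ball and a ball of $\mu$ to its right.

For $x$ with invariants $k,s$, we call $\mu\in\Lambda_{n-k}$ an \emph{$x$-reduction} of $\lam$ if
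$$\mu\subset\lam,\qquad \lam/\mu\text{ is admissible},\qquad d(\lam/\mu)\ge s.$$

\begin{introtheorem}[See Theorem \ref{thm:mult}]\label{intro1}
Let $x\in\p(n)$ be homogeneous and $\lam\in\Lambda_n$. Up to parity, the composition factors of $DS_x(L_n(\lam))$ are the modules $L_{n-k}(\mu)$, where $\mu$ is an $x$-reduction of $\lam$, and the multiplicity of $L_{n-k}(\mu)$ is $m(\lam/\mu)$.

If $o(\lam/\mu)\le1$, all the copies are isomorphic to $\Pi^{z(\lam,\mu)}L_{n-k}(\mu)$. If $o(\lam/\mu)\ge2$, half of them have each parity.
\end{introtheorem}

For $k=1$ this is the main theorem of \cite{ES}.

\subsection{}\label{ssec:intro2}
We turn to the module structure. Let $\mu\subset\lam$. Suppose that $c$ is a removed cap with no other removed cap under it, and that a cap $c'$ of $\mu$ ends immediately to the left of $c$. Replacing $c'$ by $c$ in $\mu$ gives a diagram $\mu'\subset\lam$ with $\lam/\mu'=\lam/\mu$. We call $\mu'$ a \emph{shift} of $\mu$.

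Write $\mu'\preceq\mu$ if $\mu'$ is obtained from $\mu$ by a sequence of shifts. The connected components of the poset of $x$-reductions of $\lam$ are called \emph{packets}. Each packet $\B$ is a product of finite totally ordered sets (Lemma \ref{lem:packet}), so it has a greatest element $\mu_\B$.

\begin{introtheorem}[See Theorem \ref{thm:structure}]\label{intro2}
For each packet $\B$, the projective cover of $L_{n-k}(\mu_\B)$ has a unique quotient $M(\B)$ whose composition factors are, up to parity, the modules $L_{n-k}(\mu)$, $\mu\in\B$. It is multiplicity-free, and its submodules correspond to the lower sets of $\B$. We have
$$DS_x(L_n(\lam))\cong\bigoplus_{\B}M(\B)\otimes W_\B,$$
where $W_\B$ is the multiplicity superspace of $L_{n-k}(\mu_\B)$, given by Theorem \ref{intro1}.
\end{introtheorem}

\begin{example}
The weight $\lam=(0,0,1,3)$ of $\p(4)$ has caps $(-1,0)$, $(-2,1)$, $(2,3)$, $(5,6)$. For $k=2$ we get
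$$DS_x(L_4(\lam))\cong\begin{cases}L_2(3,5)&\text{if } s=1,\\ L_2(3,5)\oplus M\oplus\Pi M&\text{if } s=0,\end{cases}$$
where $M$ is uniserial with top $L_2(0,0)$ and socle $\Pi L_2(0,2)$. For $k=4$ we get $\C^{1|1}$ if $s\le1$, and $0$ if $s=2$.
\end{example}

Consequences for associated varieties, semisimplicity and purity are given in Section \ref{ssec:cor}.

\subsection{}
The proof begins with a reduction to the case $k=n$ by translation functors. This strategy is due to Gorelik--Heidersdorf \cite{GH} and Gorelik--Sherman \cite{GS}, and we combine it with an eigenspace argument from \cite{ES}.

In the case $k=n$ the homology is not pure, so it cannot be read off from supercharacters. The main new step concerns the element with $B=I$, $C=0$. We replace $DS_x$ by an $\mathfrak{so}_n$-equivariant version, and prove that on simple modules this version is pure and is free over a polynomial ring. The complex defining it is the small Cartan model of \cite{GKM,AM}.

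We rely throughout on the results of \cite{BDE} on translation functors. We also use the two main theorems of \cite{ES}, through the supercharacter identities they imply.

\section{Preliminaries}

\subsection{General}
The base field is $\C$, and $\dim$ denotes total dimension. The superspace $\Hom(M,N)$ includes the odd morphisms, and the multiplicity $[M:L]$ counts $L$ and $\Pi L$ together. We write $\simeq$ for isomorphism up to parity.

\subsection{The periplectic Lie superalgebra}

\subsubsection{Weights and modules}
Let $\g=\p(n)$, with natural module $V_n$. We have $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where $\g_0=\gl_n$, and $\g_1$, $\g_{-1}$ consist of the odd matrices with $C=0$, $B=0$ respectively. Let $H_1,\dots,H_n$ be the basis of the diagonal Cartan subalgebra dual to $\eps_1,\dots,\eps_n$. The grading is given by $\delta=\frac12\sum H_i$. The positive roots are $\eps_j-\eps_i$ and $-\eps_i-\eps_j$ for $i<j$.

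Write $P(\lam)$ for the projective cover of $L(\lam)=L_n(\lam)$, and $L^0(\lam)$ for the simple $\gl_n$-module of highest weight $\lam$. Put $\|\lam\|=\sum\lam_i$ and $\omega=\sum\eps_i$. The eigenvalues of $\delta$ on $L(\lam)$ lie in $\|\lam\|/2+\Z_{\ge0}$. Tensoring with the one-dimensional module $L(\omega)$ translates diagrams by one step. A weight is \emph{typical} if $\lam_1<\dots<\lam_n$.

The translation functors $\Theta_i$, $i\in\Z$, are exact endofunctors of $\F_n$. Up to parity, $\Theta_iM$ is the generalized $i$-eigenspace of the tensor Casimir operator on $M\otimes V_n$. This operator is the action of the canonical invariant element of $\g\otimes\g^*$, where $\gl(V_n)=\g\oplus\g^*$. The following facts are proved in \cite[Sections 3, 4, 7, 8]{BDE}; for (5), see also \cite[Section 2.2]{ES}.

\begin{theorem}\label{thm:BDE}
The following hold up to parity.
\begin{enumerate}
\item The module $P(\lam)$ is multiplicity-free, and the injective hull of $L(\lam)$ is $P(\lam-2\omega)$.
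\item If $\lam$ is typical, then $L(\lam)\simeq\operatorname{Coind}_{\g_0\oplus\g_1}^{\g}L^0(\lam)$.
\item The functor $\Theta_{i+1}$ is left adjoint to $\Theta_i$. We have $\Theta_i^2=0$, $\Theta_i\Theta_{i\pm1}\Theta_i\simeq\Theta_i$, and $\Theta_i\Theta_j\simeq\Theta_j\Theta_i$ for $|i-j|\ge2$.
\item The module $\Theta_iP(\lam)$ is an indecomposable projective or zero.
\item We have $\Theta_iL(\lam)\ne0$ if and only if $(i-1,i)$ is a cap of $\lam$. In that case, moving the ball from $i$ to $i-1$ gives a composition factor of $\Theta_iL(\lam)$.
\end{enumerate}
\end{theorem}

\subsubsection{Cap diagrams as words}
A cap of size $1$ is \emph{small}. Thus $\lam$ is typical exactly when all its caps are small. A position is \emph{free} if it is not an end of a cap.

We write a diagram as an infinite word, with the letters $\langle$ and $\rangle$ for the ends of caps and $|$ for free positions. A \emph{forest} is a balanced finite word in $\langle,\rangle$. It is a product of \emph{trees} $\cp F$. A \emph{chain} is a forest of the form $\langle\langle\cdots\rangle\rangle$, possibly empty.

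The free positions cut a diagram into possibly empty forests, called \emph{regions}. We number the regions consecutively, so that the free position preceding region $t$ is $t$ for $t\ll0$. The \emph{shape} of the diagram is the sequence $(n_t)$, where $n_t$ is the number of caps in region $t$. The right end of a maximal cap in region $t$ is congruent to $t$ modulo $2$.

A diagram is \emph{tame} if no cap has two odd successors and no region has two odd maximal caps. A shape is \emph{alternating} if the indices $t$ with $n_t$ odd alternate in parity. So a diagram is admissible if and only if it is tame and its shape is alternating.

In a tame diagram, an even cap has exactly one odd successor and an odd cap has none. Hence $n=2d+o$, where $d$ is the number of even caps and $o$ is the number of odd entries of the shape. Put
$$w(\nu)=\prod_{c\text{ even}}\frac2{\#c}\quad\text{if $\nu$ is tame},\qquad w(\nu)=0\quad\text{otherwise}.$$
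For admissible $\nu$ we have $h(\nu)=d!\,w(\nu)$. By the hook formula for forests (see \cite[Section 4.1]{ES}), $h(\nu)$ is the number of orderings of the even caps in which each cap precedes those under it.

\subsubsection{Translation functors on diagrams}
Let $e_i$ be the Temperley--Lieb operator on $\Lambda_n\cup\{0\}$ at the positions $i-1,i$. Explicitly, $e_i\nu=0$ if these positions form a cap or are both free. Otherwise we erase the caps having an end at $i-1$ or $i$, draw the cap $(i-1,i)$, and, if two caps were erased, join their other ends. If $\nu$ has the small cap $(j-1,j)$, then $e_{j\pm1}$ \emph{slides} this cap by one step, exchanging it with the neighbouring letter.

The next lemma restates \cite[Section 7]{BDE} in terms of caps; compare \cite{N}. We include a proof to fix conventions.

\begin{lemma}\label{lem:TL}
We have $\Theta_{i+1}P(\nu)\simeq P(e_i\nu)$, where $P(0)$ is read as the zero module. The multiplicity $[\Theta_iL(\lam):L(\nu)]$ is $1$ if $e_i\nu=\lam$, and $0$ otherwise.
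\end{lemma}

\begin{proof}
Write $\Theta_{i+1}P(\nu)\simeq P(T_i\nu)$. By adjunction, it suffices to prove $T_i=e_i$. The operators $T_i$ satisfy the relations in Theorem \ref{thm:BDE}(3). By Theorem \ref{thm:BDE}(5), the nonzero elements of the image of $T_i$ are the diagrams with the cap $(i-1,i)$, and $T_i$ changes $\bullet\circ$ to $\circ\bullet$ at the positions $i-1,i$. Here $\bullet$ is a ball and $\circ$ an empty position.

Suppose $\nu$ has the cap $(j-1,j)$. Then $T_j\nu=0$, and $T_{j\pm1}$ slides this cap. The last claim is immediate if $j+1$ is empty (for $T_{j+1}$) or $j-2$ is a ball (for $T_{j-1}$). In the other two cases it follows from $T_{j\pm1}T_jT_{j\pm1}=T_{j\pm1}$, since
$${\circ}{\bullet}{\bullet}=T_jT_{j+1}({\bullet}{\bullet}{\circ}),\qquad {\circ}{\circ}{\bullet}=T_jT_{j-1}({\bullet}{\circ}{\circ}).$$
So $T_i\nu=e_i\nu$ whenever a small cap of $\nu$ ends at $i-1$, $i$ or $i+1$.

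Assume there is no such cap, and use induction on the number of non-maximal caps. If all caps are small, then $e_i\nu=0$. Also $T_i\nu=0$, since otherwise, by commutation, it would have the $n$ caps of $\nu$ as well as $(i-1,i)$.

If not all caps are small, slide a non-maximal small cap away from $i$ until it is maximal, obtaining $\nu'$. Then $\nu=T_{j_1}\cdots T_{j_r}\nu'$, where $|j_a-i|\ge2$ and each factor slides this cap. By induction $T_i\nu'=e_i\nu'$, and this is zero or still contains the cap. Therefore
$$T_i\nu=T_{j_1}\cdots T_{j_r}e_i\nu'=e_{j_1}\cdots e_{j_r}e_i\nu'=e_i\nu.\qedhere$$
\end{proof}

For forests $F=\cp{F_1}\cdots\cp{F_p}$ and $G=\cp{G_1}\cdots\cp{G_q}$, write $F_{<j}$ and $F_{>j}$ for the products of the trees before and after $\cp{F_j}$, and likewise for $G$. Put
$$Z_j^-=F_{<j}\,\cp{F_j\cp{F_{>j}}}\,G,\qquad Z_j^+=F\,\cp{\cp{G_{<j}}G_j}\,G_{>j}.$$

\begin{corollary}\label{cor:factors}
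Let $(i-1,i)$ be the small cap displayed between $F$ and $G$ below. The composition factors of $\Theta_iL(\lam)$ are as follows, where $Z$ runs over all the forests $Z_j^\pm$.
\begin{enumerate}
\item If $\lam=X\cp{F\cp{}G}Y$, they are $X\cp F\cp GY$ and the diagrams $X\cp ZY$.
\item If $\lam=X\fr F\cp{}G\fr Y$, they are $X\cp F\fr G\fr Y$, $\;X\fr F\fr\cp GY$, and the diagrams $X\fr Z\fr Y$.
\end{enumerate}
Any simple quotient has the cap $(i-2,i-1)$, and any simple submodule has the cap $(i,i+1)$.
\end{corollary}

\begin{proof}
Draw free positions as vertical rays. The solutions of $e_i\nu=\lam$ are obtained by reconnecting the small cap with another cap or ray bounding the face above it. This gives the two lists. The last assertion follows from adjunction and Theorem \ref{thm:BDE}(5).
\end{proof}

\subsection{The Duflo--Serganova functor}
Let $u^{(r)}\in\p(r)_1$ be the element with $B=I_r$. Let $v\in\p(2)_{-1}$ be the element with $C=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Given disjoint pairs of coordinates, we write $u_j,v_j$ for the copies of $u^{(2)},v$ on the $j$-th pair.

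\begin{lemma}\label{lem:normal}
Every homogeneous element is $GL(n)$-conjugate to one of the form
$$x=u^{(r)}+\sum_{j=1}^s(v_j+a_ju_j),\qquad a_j\in\C,$$
where the summands occupy disjoint sets of coordinates. Its rank is $k=r+2s$.
\end{lemma}

\begin{proof}
Decompose $V_n$ into eigenspaces $V^a$ of $x^2$. The form pairs $V^a$ with $V^{-a}$. For $a\ne0$, the space $V^a$ is a sum of $x$-stable subspaces of dimension $1|1$. So $V^a\oplus V^{-a}$ is an orthogonal sum of blocks of dimension $2|2$ on which $B$ and $C$ are invertible. Each such block is conjugate to $v+a'u^{(2)}$ for some $a'$.

On $V^0$ we have $BC=0$. After bringing $B$ to the form $I_r\oplus0$, the matrix $C$ is supported on the remaining coordinates, where it is conjugate to a sum of copies of $v$. Finally, $DS_x$ kills the natural module of each nonzero block.
\end{proof}

We always take $x$ in this form, on the last $k$ coordinates, and we also regard it as an element of $\p(k)$. The algebra $\p(n-k)$ on the first $n-k$ coordinates commutes with $x$ and is identified with $DS_x(\p(n))$. A short exact sequence of modules gives a six-term periodic exact sequence in $DS_x$.

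The functor $DS_x$ commutes with all $\Theta_i$. For $x^2=0$ this is in \cite{ESK}, and the reason is the same in general. The functor is symmetric monoidal and sends $V_n$ with its form to $V_{n-k}$ with its form. Hence it preserves the decomposition $\gl(V_n)=\g\oplus\g^*$, the action maps and the tensor Casimir.

For $x$ of rank $n$, put
$$D_x(\nu)=\dim DS_x(L_n(\nu)).$$
This is invariant under translation of $\nu$. In this case $DS_x(V_n)=0$, so $DS_x(\Theta_iL(\lam))=0$. The exact sequences then give, for each composition factor $\nu$ of $\Theta_iL(\lam)$,
\begin{equation}\label{eq:polygon}
D_x(\nu)\le\sum_{\nu'\ne\nu}D_x(\nu'),
\end{equation}
where $\nu'$ runs over the other composition factors.

We will use the main results of \cite{ES} in the following form. The weights with nonzero superdimension are called worthy there.

\begin{theorem}[See \cite{ES}]\label{thm:ES}
\mbox{}
\begin{enumerate}
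\item Let $x$ have rank $1$. Then $DS_x(L_n(\lam))$ has one composition factor $\Pi^{z(\lam,\mu)}L_{n-1}(\mu)$ for each $\mu$ obtained from $\lam$ by removing a maximal cap, and no others.
\item We have $\sdim L_k(\kappa)=h(\kappa)$ if $\kappa$ is admissible and $o(\kappa)\le1$. Otherwise $\sdim L_k(\kappa)=0$.
\end{enumerate}
\end{theorem}

\section{The Duflo--Serganova functor: composition factors}

\subsection{Statement of the theorem}
Let $x\in\p(n)$ be homogeneous with invariants $k,s$. For $\lam\in\Lambda_n$ and $\mu\in\Lambda_{n-k}$, consider the multiplicity superspace
$$W(\lam,\mu)=\Hom\bigl(P(\mu),DS_x(L_n(\lam))\bigr).$$

\begin{theorem}\label{thm:mult}
We have $W(\lam,\mu)=0$ unless $\mu$ is an $x$-reduction of $\lam$. If it is one, and $\kappa=\lam/\mu$, then
$$W(\lam,\mu)\cong\begin{cases}\Pi^{z(\lam,\mu)}\,\C^{h(\kappa)}&\text{if }o(\kappa)\le1,\\ \C^{\,m(\kappa)/2\,|\,m(\kappa)/2}&\text{if }o(\kappa)\ge2.\end{cases}$$
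\end{theorem}

\begin{proof}
We combine four statements proved below.
\begin{enumerate}
\item By Proposition \ref{prop:reduction}, $W(\lam,\mu)=0$ unless $\mu\subset\lam$, and then $\dim W(\lam,\mu)=D_x(\kappa)$.
\item By Proposition \ref{prop:upper}, $D_x(\kappa)=0$ unless $\kappa$ is admissible with $d(\kappa)\ge s$, and $D_x(\kappa)\le m(\kappa)$.
\item By Proposition \ref{prop:lower}, $D_x(\kappa)=m(\kappa)$ if $\kappa$ is admissible with $d(\kappa)\ge s$.
\item Lemma \ref{lem:sdim} and Theorem \ref{thm:ES}(2) give the superdimension of $W(\lam,\mu)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Auxiliary results, part 1: reduction to full rank}
For a diagram $\lam$ with a small cap $c$, let $\lam/c$ be obtained by deleting the two ends of $c$ and moving each side one step towards the gap. For $N<i$, define an exact functor $\Phi_{i,N}:\F_n\to\F_{n-1}$ by
$$\Phi_{i,N}(M)=\{y\in\Theta_{N+1}\cdots\Theta_{i-1}\Theta_iM\ :\ H_1y=Ny\}.$$
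Here $\p(n-1)$ acts through the coordinates $2,\dots,n$.

\begin{lemma}\label{lem:Phi}
Let $N<\min(i,\lam_1)$ and $c=(i-1,i)$. Then $\Phi_{i,N}L_n(\lam)\simeq L_{n-1}(\lam/c)$ if $c$ is a cap of $\lam$, and $\Phi_{i,N}L_n(\lam)=0$ otherwise. If $k<n$, then $\Phi_{i,N}$ commutes with $DS_x$.
\end{lemma}

\begin{proof}
The last assertion holds because $x$ commutes with $H_1$ and $DS_x$ commutes with the $\Theta_j$.

All root vectors lowering the eigenvalue of $H_1$ are positive, and the centralizer of $H_1$ is $\C H_1\oplus\p(n-1)$. So the least eigenvalue of $H_1$ on $L_n(\nu)$ is $\nu_1$, and its eigenspace is $L_{n-1}(\nu_2,\dots,\nu_n)$, as observed in \cite{ES}.

The composition factors $\nu$ of $\Theta_{N+1}\cdots\Theta_iL(\lam)$ are the solutions of $e_i\cdots e_{N+1}\nu=\lam$, each with multiplicity one. By Corollary \ref{cor:factors}, $\Theta_j$ creates no new ball to the left of $j-1$. Hence they all satisfy $\nu_1\ge N$.

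If $\nu_1=N$, then $\nu$ has the small cap $(N-1,N)$, and $e_i\cdots e_{N+1}$ slides it to $c$. So there is exactly one such $\nu$ if $c$ is a cap of $\lam$, and none otherwise. For this $\nu$, the diagram of $(\nu_2,\dots,\nu_n)$ is $\lam/c$.
\end{proof}

\begin{proposition}\label{prop:reduction}
We have $[DS_x(L_n(\lam)):L_{n-k}(\mu)]=D_x(\lam/\mu)$ if $\mu\subset\lam$. Otherwise this multiplicity is zero.
\end{proposition}

\begin{proof}
We use induction on $n-k$, the case $n=k$ being trivial. Choose a small cap $c=(i-1,i)$ of $\mu$, and apply $\Phi_{i,N}$ with $N\ll0$. The map $\mu\mapsto\mu/c$ is injective on diagrams containing $c$. So, by Lemma \ref{lem:Phi}, the multiplicity vanishes unless $c$ is a cap of $\lam$, and in that case it equals $[DS_x(L_{n-1}(\lam/c)):L_{n-k-1}(\mu/c)]$.
\end{proof}

\begin{lemma}\label{lem:sdim}
For $\mu\subset\lam$ we have $\sdim W(\lam,\mu)=(-1)^{z(\lam,\mu)}\sdim L_k(\lam/\mu)$.
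\end{lemma}

\begin{proof}
The functor $DS_x$ preserves the superdimension of each weight space for the Cartan subalgebra of $\p(n-k)$. So the supercharacter of $DS_x(M)$ is the restriction of that of $M$, and it can be computed by applying Theorem \ref{thm:ES}(1) $k$ times.

The supercharacters of the $L(\mu)$ are linearly independent. Hence $\sdim W(\lam,\mu)$ is a sum of signs, over the orderings of the removed caps in which each cap precedes those under it. The sign of an ordering is $(-1)^{z(\lam,\mu)+I}$, where $I$ counts the pairs of removed balls of which the left one comes first. The same formula, applied to $\lam/\mu$ and the empty diagram, shows that $\sum(-1)^I=\sdim L_k(\lam/\mu)$.
\end{proof}

\subsection{Auxiliary results, part 2: equivariant homology}\label{ssec:equiv}
In this subsection $x=u^{(n)}$ and $\ell=\lfloor n/2\rfloor$. Our goal is the bound $D_x(\nu)\le m(\nu)$.

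The map $y\mapsto[x,y]$ identifies $\g_{-1}$, equivariantly, with $\fk=\mathfrak{so}_n\subset\g_0$. The algebra $\fk$ commutes with $x$ and acts trivially on its homology. So $DS_x(M)=H(M^\fk,x)$.

We use the following classical facts on the reductive Lie algebra $\fk$; see \cite{GHV}.
\begin{itemize}
\item The algebra $\Gamma=(\bigwedge\fk)^\fk$ is an exterior algebra on generators $\gamma_1,\dots,\gamma_\ell$ of odd degree, and its elements are Chevalley--Eilenberg cycles.
\item For a semisimple finite-dimensional $\fk$-module $U$, the inclusion of $(\bigwedge\fk^*)^\fk\otimes U^\fk$ in the cochain complex induces an isomorphism with $H^*(\fk,U)$.
\item The space $(\bigwedge\fk^*)^\fk$ is dual to $\Gamma$. Under contraction it is a free $\Gamma$-module of rank one, generated by its top degree.
\end{itemize}

We regard $\Gamma$ as a subalgebra of $U(\g_{-1})=\bigwedge\fk$, so that it acts on $M^\fk$. For $\gamma\in\bigwedge\fk$, the supercommutator $[x,\gamma]$ is congruent modulo $U(\g)\fk$ to the boundary of $\gamma$, up to sign. Hence each $\gamma_j$ anticommutes with $x$ on $M^\fk$.

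Let $R=\C[p_1,\dots,p_\ell]$ with $\deg p_j=\deg\gamma_j+1$, and define
$$\mathcal C(M)=M^\fk\otimes R,\qquad\partial=x+\sum_jp_j\gamma_j.$$
We grade $M$ by $\delta$. Then $\mathcal C(M)$ is a complex of free $R$-modules, bounded below, with differential of degree $1$. It is exact in $M$, and its reduction modulo the ideal $R_+$ of elements of positive degree is $(M^\fk,x)$. By the graded Nakayama lemma, $\mathcal C(\Theta_iM)$ is acyclic.

Let $E(\nu)$ be the cohomology of $\mathcal C(L(\nu))$, with the grading shifted by $\|\nu\|/2$. It is a finitely generated $R$-module, concentrated in non-negative integer degrees. Isomorphisms and exact sequences of such modules are understood up to shifts of the grading, unless degrees are displayed.

\begin{lemma}\label{lem:typical}
Let $\nu$ be typical. If its balls alternate in parity, then $DS_x(L(\nu))\simeq(\bigwedge\fk^*)^\fk$ as a graded $\Gamma$-module, and $E(\nu)=\C$ in degree $0$. Otherwise both spaces vanish.
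\end{lemma}

\begin{proof}
We have $L(\nu)=\Hom(\bigwedge\fk,L^0(\nu))$, with $\g_{-1}$ acting by contractions. The operator $x$ has degree $1$ and satisfies the Cartan formula, which characterizes the Chevalley--Eilenberg differential. Thus $DS_x(L(\nu))=(\bigwedge\fk^*)^\fk\otimes L^0(\nu)^\fk$.

By the Cartan--Helgason theorem (see \cite[Section 12.3]{GW}), $L^0(\nu)^\fk$ is one-dimensional if all $\nu_i$ have the same parity, and is zero otherwise. In the first case, by Nakayama's lemma, $\mathcal C(L(\nu))$ is quasi-isomorphic to its subcomplex $(\bigwedge\fk^*)^\fk\otimes L^0(\nu)^\fk\otimes R$. This is the Koszul complex of $p_1,\dots,p_\ell$.
\end{proof}

For a nonempty chain $F=\cp{F'}$, put $F^-=\cp{F'\cp{}}$ and $F^+=\cp{\cp{}F'}$. For chains $F,G$, consider the following two triples of diagrams:
\begin{align}
\nu&=X\cp F\cp GY,&\nu^-&=X\cp{F^-G}Y,&\nu^+&=X\cp{FG^+}Y;\tag{I}\\
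\nu&=X\cp F\fr\fr Y,&\nu^-&=X\fr F^-\fr Y,&\nu^+&=X\fr F\fr\cp{}Y.\tag{O}
\end{align}
A term involving $F^-$ or $G^+$ for an empty chain is absent, and we set its $E$ and $w$ equal to zero. In both triples $\|\nu^\pm\|=\|\nu\|+2$.

\begin{lemma}\label{lem:LES}
For both triples there is a long exact sequence, given by $R$-linear maps,
$$\cdots\to E^{b-2}(\nu^-)\to E^b(\nu)\to E^b(\nu^+)\to E^{b-1}(\nu^-)\to\cdots.$$
\end{lemma}

\begin{proof}
By Corollary \ref{cor:factors}, each triple is the list of composition factors of a module $M=\Theta_iL(\lam)$, and $M$ is uniserial with layers $\nu^-,\nu,\nu^+$ from top to socle. Let $M'\subset M$ be the submodule with factors $\nu,\nu^+$. Since $\mathcal C(M)$ is acyclic, $H^a\mathcal C(M')\cong H^{a-1}\mathcal C(L(\nu^-))$. Substitute this into the long exact sequence of $0\to L(\nu^+)\to M'\to L(\nu)\to0$.
\end{proof}

Let $\nu^\ch$ be the diagram with the same shape as $\nu$ in which every region is a chain. We call it a \emph{chain diagram}, and write $E(\dots,n_t,n_{t+1},\dots)$ for $E(\nu^\ch)$.

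If $\nu\ne\nu^\ch$, an innermost pair of adjacent trees in $\nu$ consists of two chains, so (I) applies. It preserves the shape and increases $\|\nu\|$. Only finitely many diagrams have a given shape, so repeated use of (I) terminates.

\begin{proposition}\label{prop:pure}
For every $\nu$, the module $E(\nu)$ is concentrated in even degrees. Hence both triples give short exact sequences
$$0\to E(\nu^-)\to E(\nu)\to E(\nu^+)\to0.$$
\end{proposition}

\begin{proof}
Suppose not. Let $b$ be the least odd integer such that $E^b(\nu)\neq0$ for some $\nu\in\Lambda_n$, and call such $\nu$ critical. By Lemma \ref{lem:LES} and the minimality of $b$, if $\nu$ is critical then $\nu^+$ is present and critical.

By (I), some chain diagram is critical. By (O), we may replace three consecutive entries $(a,0,0)$ of its shape, with $a\ge1$, by $(0,a-1,1)$. With $a=1$, this pushes the final entries equal to $1$ as far to the right as we wish, starting from the last one. We can then apply it to the last entry $a\ge2$, which lowers $\sum_t\max(n_t-1,0)$. Eventually we reach a critical diagram whose shape has all entries at most $1$. It is typical, contradicting Lemma \ref{lem:typical}.
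\end{proof}

\begin{lemma}\label{lem:chain}
The module $E(\nu)$ has a filtration with $w(\nu)/w(\nu^\ch)$ quotients, each isomorphic to $E(\nu^\ch)$. In particular, $E(\nu)=0$ if $\nu$ is not tame.
\end{lemma}

\begin{proof}
By descending induction on $\|\nu\|$, it suffices to show that $w(\nu)=w(\nu^-)+w(\nu^+)$ in (I). Let $\alpha,\beta$ be the sizes of $\cp F,\cp G$.

If $\alpha$ is odd, then $\nu^-$ is absent or not tame. If $\alpha$ is even, then $\nu^-$ is tame exactly when $\nu$ is. In that case the sizes of the even caps are the same in $\nu$ and $\nu^-$, except that $\beta$, if even, is replaced by $\alpha+\beta$. So $w(\nu^-)=w(\nu)$ for odd $\beta$, and $w(\nu^-)=\frac{\beta}{\alpha+\beta}w(\nu)$ for even $\beta$.

The symmetric statements hold for $\nu^+$. Since $w(\nu)=0$ when $\alpha,\beta$ are both odd, the identity holds in all cases.
\end{proof}

We now translate (O) into statements about shapes. Dots denote entries which are the same in all terms.

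\begin{lemma}\label{lem:moves}
\mbox{}
\begin{enumerate}
\item For odd $a$ we have $E(\dots,a,0,0,\dots)\cong E(\dots,0,a-1,1,\dots)$. Moreover, $E(\dots,1,0,1,\dots)=0$.
\item For even $a>0$ and any $b\ge0$ there is an exact sequence
$$0\to E(\dots,b,a,0,\dots)\to E(\nu)\to E(\dots,b,a-1,1,\dots)\to0,$$
where $\nu$ is tame of shape $(\dots,b+a,0,0,\dots)$, and $w(\nu)$ equals the value of $w$ on the chain diagram in the first term. If $b=0$, then $\nu=\nu^\ch$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply (O) to the chain diagram, with $\#\cp F$ odd. Then $\nu^-$ is absent or not tame. For the shape $(\dots,1,0,1,\dots)$, the diagram $\nu^+$ is not tame either.

For (2), let the first displayed region of $\nu$ consist of a chain of size $b$ followed by a chain $\cp F$ of size $a$, and let all other regions be chains. Apply (O). Then $\nu^-$ has shape $(\dots,b,a,0,\dots)$ and $w(\nu^-)=w((\nu^-)^\ch)=w(\nu)$. So $E(\nu^-)\cong E((\nu^-)^\ch)$ by Lemma \ref{lem:chain}.
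\end{proof}

Call a shape \emph{$d$-standard} if its nonzero entries, from left to right, are $2d,1,\dots,1$. The entry $2d$ is omitted if $d=0$.

\begin{lemma}\label{lem:standard}
There are homogeneous elements $f_1,\dots,f_\ell$ with $R=\C[f_1,\dots,f_\ell]$ and the following property. For a $d$-standard shape, $E$ is isomorphic to $R/(f_{d+1},\dots,f_\ell)$ if the shape is alternating, and is zero otherwise.
\end{lemma}

\begin{proof}
If the shape is not alternating, two successive entries $1$ are at an even distance. Lemma \ref{lem:moves}(1) brings them to distance $2$, and then gives $E=0$.

Consider alternating shapes. For $d=0$ we have $E\cong\C$ by Lemma \ref{lem:typical}. Let $d>0$. By Lemma \ref{lem:moves}(1) and translation invariance, $E$ depends only on $d$ and, if $2d<n$, on the parity $\epsilon$ of the distance from the entry $2d$ to the first $1$. Push the entries $1$ far to the right. Lemma \ref{lem:moves}(2) gives
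$$0\to E(\dots,0,2d,0,\dots)\to E(\dots,2d,0,0,\dots)\to E(\dots,0,2d-1,1,\dots)\to0.$$
By Lemma \ref{lem:moves}(1), the last term is the value of $E$ on a $(d-1)$-standard shape. If $2d=n$, that shape is alternating. If $2d<n$, it is alternating for exactly one value of $\epsilon$. For the other value the last term vanishes, which shows that $E$ does not depend on $\epsilon$.

So $E$ takes a single value $E_d$ on alternating $d$-standard shapes, and we have exact sequences
$$0\to E_d\to E_d\to E_{d-1}\to0\qquad(1\le d\le\ell).$$
A shape whose only nonzero entry is $n$ corresponds to a one-dimensional module, for which $E=R$. Hence $E_\ell\cong R$; for odd $n$ we use Lemma \ref{lem:moves}(1) once more.

By descending induction, $E_d$ is cyclic, the map $E_d\to E_d$ is multiplication by a homogeneous element $f_d$, and $E_{d-1}\cong R/(f_d,\dots,f_\ell)$. Since $E_0\cong\C$, the elements $f_1,\dots,f_\ell$ generate the ideal $R_+$. So they generate the algebra $R$, and are algebraically independent.
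\end{proof}

Put $S_d=\C[f_1,\dots,f_d]\subset R$.

\begin{proposition}\label{prop:free}
If $\nu$ is admissible, then $E(\nu)$ is a free $S_{d(\nu)}$-module of rank $h(\nu)$. Otherwise $E(\nu)=0$.
\end{proposition}

\begin{proof}
Call a shape settled if the statement holds for its chain diagram. By Lemma \ref{lem:chain}, it then holds for all diagrams of that shape. We use induction on $d=\sum_t\lfloor n_t/2\rfloor$. Standard shapes are settled by Lemma \ref{lem:standard}. Consider the two moves
$$(a,0,0)\mapsto(0,a-1,1)\quad(a\text{ odd}),\qquad(b,a,0)\mapsto(b+a,0,0)\quad(a>0\text{ even}).$$
Both preserve $d$, and neither changes whether the shape is alternating. We claim that a shape is settled if its image under a move is settled.

For the first move this is Lemma \ref{lem:moves}(1). For the second we use the exact sequence of Lemma \ref{lem:moves}(2). If the shape is not alternating, the middle term vanishes, and so does the first. If it is alternating, the middle term is free over $S_d$ of the required rank. By induction, the last term is zero or free of finite rank over $S_{d-1}$. As an $S_d$-module it therefore has rank $0$ and, by the Auslander--Buchsbaum formula, projective dimension at most $1$. So the first term is free over $S_d$, of the same rank as the middle term. This proves the claim.

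It remains to make an arbitrary shape standard. Push its final string of entries $1$ far to the right, and let $a\ge2$ be the last nonzero entry before this string. If $a$ is odd, the first move makes it even and adds a $1$ to the string. If $a$ is even and there is a nonzero entry to its left, the second move carries $a$ to the left until the two entries merge. Repeating these steps, we reach a standard shape.
\end{proof}

\begin{corollary}\label{cor:upperB}
For $x=u^{(n)}$ and all $\nu\in\Lambda_n$ we have $D_x(\nu)\le m(\nu)$.
\end{corollary}

\begin{proof}
Let $\mathcal C=\mathcal C(L(\nu))$. Dividing by $f_1,\dots,f_\ell$ in turn gives the complex $(L(\nu)^\fk,x)$. By the long exact sequence, each division at most doubles the dimension of the cohomology. This settles the case $E(\nu)=0$.

If $\nu$ is admissible and $d=d(\nu)$, then $f_1,\dots,f_d$ is a regular sequence on $E(\nu)$. So the cohomology of $\mathcal C/(f_1,\dots,f_d)\mathcal C$ has dimension $h(\nu)$. There remain $\ell-d=\lfloor o(\nu)/2\rfloor$ divisions.
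\end{proof}

\subsection{Auxiliary results, part 3: the upper bound}

\begin{proposition}\label{prop:upper}
Let $x\in\p(n)$ be homogeneous of rank $n$. Then $D_x(\kappa)\le m(\kappa)$, and $D_x(\kappa)=0$ unless $\kappa$ is admissible with $d(\kappa)\ge s$.
\end{proposition}

\begin{proof}
Write $x=x_0+y$, with $x_0=u^{(r)}+\sum v_j$ and $y=\sum a_ju_j$. There is a diagonal element of $\gl_n$ for which $x_0$ has degree $-1$ and $y$ has degree $1$, and it commutes with $x^2=[x_0,y]$. So on $\ker x^2$ the differentials $x_0+\tau y$, $\tau\ne0$, all have the same rank. At $\tau=0$ the rank can only drop. Since $\ker x^2$ is an $x_0$-stable direct summand of $L(\kappa)$, we get $D_x(\kappa)\le D_{x_0}(\kappa)$.

The summands of $x_0$ are anticommuting differentials, each with its own grading. The spectral sequence of a double complex gives
$$D_{x_0}(\kappa)\le\dim DS_{v_1}\cdots DS_{v_s}DS_{u^{(r)}}(L(\kappa)).$$

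A simple $\p(2)$-module is either one-dimensional, with two nested caps, or typical and hence killed by $DS_v$. So, by Proposition \ref{prop:reduction}, the composition factors of $DS_{v_j}$ of a simple module are obtained by removing a maximal cap together with one of its successors, each with multiplicity one. For $\mu\in\Lambda_{2s}$, let $N(\mu)$ be the number of ways to remove all the caps of $\mu$ by $s$ such steps. Proposition \ref{prop:reduction} and Corollary \ref{cor:upperB} give
\begin{equation}\label{eq:upper}
D_x(\kappa)\le\sum_{\mu\in\Lambda_{2s},\ \mu\subset\kappa}m(\kappa/\mu)\,N(\mu).
\end{equation}

Consider a nonzero term. The caps of $\mu$ are partitioned into pairs consisting of a cap and a successor. In each pair the outer cap is even and the inner one is odd. Hence no cap of $\mu$ has two odd successors, and all its maximal caps are even. It follows that each removed cap has the same parity in $\kappa$ as in $\kappa/\mu$. Therefore $\kappa$ is admissible, with $o(\kappa)=o(\kappa/\mu)$ and $d(\kappa)=d(\kappa/\mu)+s\ge s$.

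Finally, take one of the $h(\kappa/\mu)$ orderings of the even caps of $\kappa/\mu$, followed by the even caps of $\mu$ in the order of their removal. This is one of the $h(\kappa)$ orderings of the even caps of $\kappa$, and its last $s$ terms determine $\mu$ and the removal steps. Thus $\sum_\mu h(\kappa/\mu)N(\mu)\le h(\kappa)$, and the right side of \eqref{eq:upper} is at most $m(\kappa)$.
\end{proof}

\subsection{Auxiliary results, part 4: the lower bound}

\begin{lemma}\label{lem:leaves}
Let $x\in\p(n)$ be homogeneous of rank $n$. Let $\nu$ be admissible with $d(\nu)\ge s$, and suppose that all its odd maximal caps are small. Then $D_x(\nu)\ge m(\nu)$.
\end{lemma}

\begin{proof}
Put $d=d(\nu)$, $o=o(\nu)$ and $L=L(\nu)$. Since $r=n-2s\ge o$, we can regroup the coordinates and write
$$x=x''+x',\qquad x''=u^{(o)},\qquad x'=\sum_{j=1}^d(a_ju_j+b_jv_j),\qquad(a_j,b_j)\ne(0,0).$$

\emph{Step 1: we may assume that all $b_j\ne0$.} The elements $t_j=[u_j,v_j]$ are semisimple, and they commute with each other and with $x''$ and all $u_i,v_i$. Let $L'\subset L$ be their joint kernel. We have $[x,v_j]=a_jt_j$ and $[x,u_j]=b_jt_j$, so each $t_j$ is null-homotopic on $\ker x^2$. Hence $DS_x(L)=H(L',x)$. The space $L'$ does not depend on the parameters $a_j,b_j$. So the dimension of this homology is minimal for generic parameters.

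\emph{Step 2: the module $DS_{x'}(L)$.} Now $x'$ has invariants $(2d,d)$. By Propositions \ref{prop:reduction} and \ref{prop:upper}, a composition factor $L_o(\mu)$ of $DS_{x'}(L)$ has $\mu\subset\nu$ and $o(\nu/\mu)=0$. So no small maximal cap of $\nu$ is removed, and $\mu$ consists exactly of these $o$ caps. This weight is typical, and its balls alternate in parity.

By Lemma \ref{lem:sdim} and Theorem \ref{thm:ES}(2), the multiplicity of $L_o(\mu)$ is at least $h(\nu/\mu)=h(\nu)$. Since $P(\mu)$ is multiplicity-free, there are no extensions between copies of $L_o(\mu)$, of either parity. Thus $DS_{x'}(L)\cong L_o(\mu)\otimes W$ with $\dim W\ge h(\nu)$.

\emph{Step 3: degeneration.} Let $\fk$, $\Gamma$, $\delta$ now be the objects attached to $\p(o)$ as in Section \ref{ssec:equiv}. The complex $((L')^\fk,x)$ is a direct summand of $(L',x)$. Filter it by the eigenvalues of $\delta$, for which $x'$ has degree $0$ and $x''$ has degree $1$. By Lemma \ref{lem:typical}, the second page of the spectral sequence is
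$$DS_{x''}(L_o(\mu))\otimes W\simeq\bigl(\textstyle\bigwedge\fk^*\bigr)^\fk\otimes W.$$

The generators of $\Gamma$ are homogeneous for $\delta$ and anticommute with $x$ on $(L')^\fk$. So they act on every page and anticommute with the differentials. The second page is generated over $\Gamma$ by its component of top degree. The differentials raise the degree, so they vanish on that component, and hence everywhere. Therefore $D_x(\nu)\ge2^{\lfloor o/2\rfloor}\dim W\ge m(\nu)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $x\in\p(n)$ be homogeneous of rank $n$, and let $\nu$ be admissible with $d(\nu)\ge s$. Then $D_x(\nu)=m(\nu)$.
\end{proposition}

\begin{proof}
Call $\nu$ sharp if $D_x(\nu)=m(\nu)$. We give two operations on an odd maximal cap $\cp F$ of $\nu$. Each produces an admissible diagram with the same $d$ and $o$ whose sharpness implies that of $\nu$.

We use the notation of Corollary \ref{cor:factors}. All trees of $F$ are even. So $Z_j^-$ is never tame, because $\cp{F_{>j}}$ is odd and $F_j$ contains an odd tree. Similarly, $Z_j^+$ is not tame if $\cp{G_1},\dots,\cp{G_j}$ are all even. By Proposition \ref{prop:upper}, such diagrams contribute nothing to \eqref{eq:polygon}.

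(a) Suppose $\nu=X\cp F\fr G\fr Y$, and that the two regions following $\cp F$ have even size. Put $\nu'=X\fr F\fr\cp GY$. It is admissible and $m(\nu')=m(\nu)$. By Corollary \ref{cor:factors}(2) and \eqref{eq:polygon}, $D_x(\nu')=D_x(\nu)$.

(b) Suppose $\nu=X\cp F\cp GY$. Then $\cp G$ is even, so exactly one of the trees $\cp{G_1},\dots,\cp{G_q}$ is odd, say $\cp{G_{j_0}}$. For $j\ge j_0$, the diagram $\nu_j=X\cp{Z_j^+}Y$ is admissible, of the same shape as $\nu$. Put
$$y_j=\tfrac12\bigl(1+\#\cp{G_1}+\dots+\#\cp{G_j}\bigr),\qquad m_0=y_q\,m(\nu).$$
Passing from $\nu$ to $\nu_{j_0}$ replaces an even cap of size $2y_q$ by one of size $2y_{j_0}$. Passing to $\nu_j$, $j>j_0$, replaces even caps of sizes $2y_q$ and $2(y_j-y_{j-1})$ by caps of sizes $2y_{j-1}$ and $2y_j$. Hence
$$m(\nu_{j_0})=\frac{m_0}{y_{j_0}},\qquad m(\nu_j)=m_0\Bigl(\frac1{y_{j-1}}-\frac1{y_j}\Bigr)\quad(j>j_0),$$
and so $m(\nu_{j_0})=m(\nu)+\sum_{j>j_0}m(\nu_j)$. On the other hand, Corollary \ref{cor:factors}(1), \eqref{eq:polygon} and Proposition \ref{prop:upper} give
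$$D_x(\nu_{j_0})\le D_x(\nu)+\sum_{j>j_0}m(\nu_j).$$
Thus $\nu$ is sharp if $\nu_{j_0}$ is sharp.

Now treat the odd maximal caps from right to left. Suppose those already treated are small and lie to the right of all other caps. By (a) with $F,G$ empty, we can push them as far to the right as we wish. Take the next odd maximal cap. Operation (b) makes it absorb the tree following it, and operation (a) moves it two regions to the right. After finitely many operations, only treated caps lie to its right. One more application of (a), with $G$ empty, makes it small.

In the end all odd maximal caps are small. The resulting diagram is sharp by Lemma \ref{lem:leaves} and Proposition \ref{prop:upper}.
\end{proof}

This completes the proof of Theorem \ref{thm:mult}.

\section{Computation of the module structure}

Throughout this section, $x$ is homogeneous of rank $k$, $\lam\in\Lambda_n$, and $M=DS_x(L_n(\lam))$. Shifts and packets were defined in Section \ref{ssec:intro2}.

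\subsection{Packets}
Let $\mu$ be an $x$-reduction of $\lam$, and let $c$ be an innermost removed cap, that is, a small cap of $\lam/\mu$. The \emph{track} of $c$ is the longest row of adjacent caps of $\lam$ which contains $c$ and whose other members belong to $\mu$.

\begin{lemma}\label{lem:packet}
The packet of $\mu$ is obtained by choosing the removed cap independently in each track. As a poset, it is the product of the tracks, each ordered from left to right.
\end{lemma}

\begin{proof}
The admissible diagram $\lam/\mu$ has no subword $\cp{}\cp{}$. So a track is never adjacent to another innermost removed cap. Hence the tracks are disjoint, and they are unchanged by shifts and their inverses. A shift moves the removed cap of one track a step to the left.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $\mu,\mu'\in\Lambda_{n-k}$, with $\mu,\mu'\subset\lam$ and $[P(\mu):L(\mu')]\neq0$. Then $\mu'\preceq\mu$.
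\end{lemma}

\begin{proof}
If $(i-1,i)$ is a cap of both $\mu$ and $\mu'$, then $\mu'=e_ie_{i-1}\mu'$. By Lemma \ref{lem:TL} and adjunction,
$$\Hom(P(\mu'),P(\mu))\simeq\Hom(P(e_{i-1}\mu'),P(e_{i-1}\mu)).$$
So we may slide the common caps of $\mu$ and $\mu'$ far to the left, innermost first, in all three diagrams. We do so, and consider only the remaining caps. Their ends in $\mu$ are free positions of $\mu'$, and vice versa.

Let $(i-1,i)$ be a small cap of $\mu'$. Then $\Theta_iL(\mu')\ne0$, so $\Theta_iP(\mu)\ne0$, that is, $e_{i-1}\mu\ne0$. As $i-1$ is free in $\mu$, the position $i-2$ is the right end of a cap of $\mu$. It is therefore free in $\mu'$, so $(i-1,i)$ is maximal in $\mu'$. Thus all caps of $\mu'$ are small, and each is immediately preceded by a cap of $\mu$.

Since $P(\mu'-2\omega)$ is the injective hull of $L(\mu')$, we also have $[P(\mu'-2\omega):L(\mu)]\ne0$. By the same argument, for each small cap $(i-1,i)$ of $\mu$, the positions $i,i+1$ are not both free in $\mu'$. So $i+1$ is the left end of a cap of $\mu'$, and all caps of $\mu$ are small as well.

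The remaining caps thus form adjacent pairs $\cp{}\cp{}$, with the left cap in $\mu$ and the right cap in $\mu'$. In the original diagram $\lam$, the two caps of a pair have only common caps under them and between them. So one can be exchanged for the other by a sequence of shifts, independently for different pairs.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\mu'$ be a shift of $\mu\in\Lambda_{n-k}$. Then $[M':L(\mu')]\ge[M':L(\mu)]$ for every submodule $M'\subset M$.
\end{lemma}

\begin{proof}
Delete the $n-k-1$ common caps of $\mu$ and $\mu'$ using the exact functors of Lemma \ref{lem:Phi}. These preserve inclusions and the two multiplicities, and commute with $DS_x$. So we may assume that $n-k=1$, that $\mu$ and $\mu'$ consist of the caps $(j-2,j-1)$ and $(j,j+1)$ respectively, and that $\lam=X\cp{}\cp{}Y$ contains both.

By Corollary \ref{cor:factors}(1), $L(\lam)\simeq\Theta_jL(X\cp{\cp{}}Y)$. Hence $M\simeq\Theta_jM_1$ for some $M_1\in\F_1$. The functor $\Theta_j$ kills all simple $\p(1)$-modules except $L_1(j)$, which it sends to the two-dimensional projective module $P(j-1)$. So $M$ is a direct sum of copies of $P(j-1)$, up to parity. The odd generator of $\p(1)$ therefore maps the weight space of weight $j-1$ in $M$ injectively to that of weight $j+1$. The same is then true in $M'$.
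\end{proof}

\subsection{Decomposition into indecomposable summands}

\begin{theorem}\label{thm:structure}
For each packet $\B$ there is a unique quotient $M(\B)$ of $P(\mu_\B)$ whose composition factors are, up to parity, the $L(\mu)$ with $\mu\in\B$. Its submodules correspond to the lower sets of $(\B,\preceq)$, and
$$DS_x(L_n(\lam))\cong\bigoplus_\B M(\B)\otimes W(\lam,\mu_\B).$$
\end{theorem}

\begin{proof}
Let $\mu$ be an $x$-reduction, and let $f:P(\mu)\to M$ be a nonzero even or odd morphism. Its image is multiplicity-free and has $L(\mu)$ as a factor. By Lemma \ref{lem:shift}, it has all $L(\mu')$ with $\mu'\preceq\mu$ as factors. By Proposition \ref{prop:reduction} and Lemma \ref{lem:hom}, it has no others.

A submodule of a multiplicity-free module is determined by its composition factors. So $\ker f$ does not depend on $f$. For $\mu=\mu_\B$, we define $M(\B)=P(\mu_\B)/\ker f$. This gives existence and uniqueness. Applying the first paragraph to every $\mu\in\B$ gives the description of the submodules.

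The evaluation map induces a morphism $M(\B)\otimes W(\lam,\mu_\B)\to M$. Let $M_\B$ be its image. It contains $L(\mu_\B)$ with multiplicity $\dim W(\lam,\mu_\B)$. By Lemma \ref{lem:shift}, it contains every $L(\mu)$, $\mu\in\B$, with at least this multiplicity. Hence the morphism is injective.

By Theorem \ref{thm:mult}, the multiplicity $[M:L(\mu)]$ is constant on $\B$. So $M_\B$ accounts for all composition factors of $M$ indexed by $\B$. Different packets are disjoint, and therefore $M=\bigoplus_\B M_\B$.
\end{proof}

\subsection{Action of the Duflo--Serganova functor: corollaries}\label{ssec:cor}
Recall that the associated variety of a module $L$ is the set of odd $x$ with $x^2=0$ and $DS_x(L)\ne0$.

\begin{corollary}
The isomorphism class of $DS_x(L_n(\lam))$ depends on $x$ only through $k$ and $s$. The associated variety of $L_n(\lam)$ consists of those square-zero $x$ for which $\lam$ has an $x$-reduction.
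\end{corollary}

\begin{corollary}
The module $M(\B)$ has simple top and simple socle. If the tracks of $\B$ have lengths $t_1,\dots,t_q$, its Loewy length is $1+\sum(t_j-1)$. In particular, $DS_x(L_n(\lam))$ is semisimple if and only if all tracks of all $x$-reductions of $\lam$ have length $1$.
\end{corollary}

\begin{corollary}
If $x$ has rank $1$, then $DS_x(L_n(\lam))$ is a direct sum of uniserial modules, one for each nonempty region of $\lam$. The layers of a summand, from top to socle, are obtained by removing the maximal caps of that region, taken from right to left.
\end{corollary}

\begin{corollary}
The module $DS_x(L)$ is pure for every simple $L\in\F_n$ if and only if $k-2s\le1$.
\end{corollary}

\begin{proof}
An $x$-reduction satisfies $o(\lam/\mu)=k-2d(\lam/\mu)\le k-2s$, and equality holds for suitable $\lam$ and $\mu$. Now apply Theorem \ref{thm:mult}.
\end{proof}

\begin{thebibliography}{GHSS}

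\bibitem[AM]{AM} A. Alekseev, E. Meinrenken, \emph{Equivariant cohomology and the Maurer--Cartan equation}, Duke Math. J. 130 (2005), 479--521.

\bibitem[BDE]{BDE} M. Balagovi\'c, Z. Daugherty, I. Entova-Aizenbud, I. Halacheva, J. Hennig, M. S. Im, G. Letzter, E. Norton, V. Serganova, C. Stroppel, \emph{Translation functors and decomposition numbers for the periplectic Lie superalgebra $\p(n)$}, Math. Res. Lett. 26 (2019), 643--710; arXiv:1610.08470.

\bibitem[DS]{DS} M. Duflo, V. Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[ES1]{ES} I. Entova-Aizenbud, V. Serganova, \emph{Duflo--Serganova functor and superdimension formula for the periplectic Lie superalgebra}, arXiv:1910.02294.

\bibitem[ES2]{ESD} I. Entova-Aizenbud, V. Serganova, \emph{Deligne categories and the periplectic Lie superalgebra}, arXiv:1807.09478.

\bibitem[ES3]{ESK} I. Entova-Aizenbud, V. Serganova, \emph{Kac--Wakimoto conjecture for the periplectic Lie superalgebra}, arXiv:1905.04712.

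\bibitem[ESS]{ESS} I. Entova-Aizenbud, V. Serganova, A. Sherman, \emph{It takes two spectral sequences}, arXiv:2307.06156.

\bibitem[G]{G} M. Gorelik, \emph{Depths and cores in the light of DS-functors}, arXiv:2010.05721.

\bibitem[GH]{GH} M. Gorelik, T. Heidersdorf, \emph{Semisimplicity of the $DS$ functor for the orthosymplectic Lie superalgebra}, arXiv:2010.14975.

\bibitem[GHSS]{GHSS} M. Gorelik, C. Hoyt, V. Serganova, A. Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, J. Indian Inst. Sci. 102 (2022), 961--1000; arXiv:2203.00529.

\bibitem[GHV]{GHV} W. Greub, S. Halperin, R. Vanstone, \emph{Connections, Curvature, and Cohomology, Vol. III}, Academic Press, 1976.

\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem[GS]{GS} M. Gorelik, A. Sherman, \emph{On the Duflo--Serganova functor for the queer Lie superalgebra}, arXiv:2204.05048.

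\bibitem[GW]{GW} R. Goodman, N. Wallach, \emph{Symmetry, Representations, and Invariants}, Springer, 2009.

\bibitem[HW]{HW} T. Heidersdorf, R. Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, Mem. Amer. Math. Soc. 270 (2021).

\bibitem[N]{N} J. Nehme, \emph{Khovanov algebras for the periplectic Lie superalgebras}, arXiv:2312.08390.

\end{thebibliography}

\end{document}
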